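\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Sharp rates and weak solutions for a Lagrangian discretization]{Sharp rates and convergence to weak solutions for a Lagrangian discretization of barotropic fluids and porous media flow}
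\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barotropic fluids and porous media flows can be approximated by particles driven by the Moreau-Yosida regularization of the internal energy. For smooth solutions, Gallou\"et, M\'erigot and Natale bounded the squared error of this method by $h^2/\eps+\eps+\tau/\eps$, where $h$, $\eps$ and $\tau$ are the mesh size, the regularization parameter and the time step. We prove the bound $h^2/\eps+\eps^2+\tau^2/\eps^2$, also for solutions with a free boundary such as the Barenblatt profiles, and we show that each term is attained. For the Euler equations a boundary layer can turn $\eps^2$ into $\eps^{3/2}$; this exponent is sharp too, and a shift of the initial positions removes the layer. For the gradient flow with $N$ particles we obtain the optimal rate $N^{-1/d}$ in the distance $W_1$. Finally we dispense with smoothness. On convex domains of any dimension, the scheme converges to the solution of the heat or porous medium equation for all data of finite energy, provided the initial positions avoid a set of exponentially small volume.
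\end{abstract}
\maketitle

\section{Introduction}
Let $M\subset\R^d$ be a compact domain with Lipschitz boundary and let $T>0$. We study two models for a density $\rho$ transported on $[0,T]$ by a velocity field $u$ tangent to $\partial M$. The first is the barotropic Euler system
\begin{equation}\label{eq:euler}
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=0,\qquad \partial_t\rho+\dv(\rho u)=0 .
\end{equation}
In the second the momentum equation is replaced by $u=-\nabla U'(\rho)$, so that
\begin{equation}\label{eq:porous}
\partial_t\rho-\Delta P(\rho)=0 .
\end{equation}
The initial density $\rho_0$ has unit mass, and the pressure is $P(r)=rU'(r)-U(r)$. The internal energy $U$ is continuous and superlinear on $[0,\infty)$ and smooth on $(0,\infty)$, with $U(0)=0$ and $U''>0$. As in \cite{GMN}, we assume that
\begin{equation}\label{eq:pbound}
|P''(r)|\le A\,U''(r)\qquad\text{for all } r>0 .
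\end{equation}
The main examples are the pressures $P(r)=r^m$, which correspond to
\begin{equation}\label{eq:power}
U(r)=\frac{r^m}{m-1}\quad(m>1),\qquad U(r)=r\log r-r\quad(m=1).
\end{equation}

\subsection{Lagrangian formulation}
Let $S_0$ be the support of $\rho_0$ and let $\X=L^2_{\rho_0}(S_0;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The flow $X(t)\in\X$ of $u$ starting from the identity satisfies $\rho(t)=X(t)_\#\rho_0$. For $Y\in\X$ set $\mc F(Y)=\int_M U(Y_\#\rho_0)$ if $Y_\#\rho_0$ has a density on $M$, and $\mc F(Y)=+\infty$ otherwise. Formally, \eqref{eq:euler} reads $\ddot X=-\nabla\mc F(X)$ and \eqref{eq:porous} reads $\dot X=-\nabla\mc F(X)$.

\subsection{Space discretization}
Fix a partition $(P_i)_{1\le i\le N}$ of $S_0$ into sets of positive mass and of diameter at most $h_N$. Let $\X_N\subset\X$ be the space of maps which are constant on each $P_i$, and $\Pi_N$ the orthogonal projection onto it. An element $X_N\in\X_N$ is a configuration $(x_1,\dots,x_N)$ of particles of masses $\rho_0[P_i]$, with empirical measure $\rho_N=(X_N)_\#\rho_0$. We write
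\[
\Id_N=\Pi_N\Id,\qquad \delta_N=\|\Id_N-\Id\|\le h_N .
\]
The particles interact through the regularized energy
\begin{equation}\label{eq:my}
\mc F_\eps(X_N)=\min_{Y\in\X}\ \frac{\|X_N-Y\|^2}{2\eps}+\mc F(Y).
\end{equation}

\subsection{Time discretization}
Let $\tau=T/N_T$ and $t_n=n\tau$. At time $t_n$ one picks a minimizer $Y_n$ of \eqref{eq:my} for $X_N(t_n)$. We set
\[
\sigma_n=(Y_n)_\#\rho_0,\qquad V(t)=X_N(t)-Y_n\quad\text{for } t\in[t_n,t_{n+1}).
\]
The scheme of \cite{GMN} for \eqref{eq:euler} produces a $C^1$ curve in $\X_N$ such that, on each time step,
\begin{equation}\label{eq:deuler}
\ddot X_N=-\Pi_NV/\eps .
\end{equation}
The scheme for \eqref{eq:porous} produces a continuous curve such that
\begin{equation}\label{eq:dgrad}
\dot X_N=-\Pi_NV/\eps .
\end{equation}
We measure the error by
\[
\Err=\sup_{[0,T]}\|X_N-X\|^2+
\begin{cases}
\sup_{[0,T]}\|\dot X_N-u(t,X_N)\|^2&\text{for \eqref{eq:deuler}},\\[2pt]
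\int_0^T\|\dot X_N-u(t,X_N)\|^2\ed t&\text{for \eqref{eq:dgrad}}.
\end{cases}
\]

\subsection{Relation with previous works and convergence results}
These schemes descend from those of Brenier \cite{Br} and of Gallou\"et and M\'erigot \cite{GM} for incompressible fluids. For smooth solutions, Gallou\"et, M\'erigot and Natale \cite[Theorems 1.1 and 1.2]{GMN} proved that
\begin{equation}\label{eq:old}
\Err\le C\Big(\frac{h_N^2}{\eps}+h_N+\eps+\frac\tau\eps\Big),
\end{equation}
which gives at best $\Err^{1/2}=O(h_N^{1/2})$. Their experiments show higher orders, and are run on free boundary solutions to which \eqref{eq:old} does not apply. Natale \cite{Na} obtained the same order $1/2$ for a time-continuous variant with piecewise constant densities. We know of no improvement of \eqref{eq:old}. For rates for the kernel-based SPH method we refer to \cite{GSW}.

Less is known without smoothness. Leclerc, M\'erigot, Santambrogio and Stra \cite{LMSS} proved the convergence of the time-continuous version of \eqref{eq:dgrad}, for linear diffusion and for crowd motion, assuming a bound on the size of the Laguerre cells along the evolution. They verified this bound for $d=1$ and raised the problem of removing the assumption. The difficulty is that for $d\ge2$ a cell of small mass can be long. Bounds on the cells are available when the particles are well separated \cite{MSS}, and elongated cells also appear as an obstacle in the recent preprint \cite{It}. For other particle systems, see \cite{MS} for short-range interactions in dimension one and \cite{DGW} for implicit schemes with a fixed time step.

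We formulate our regularity assumptions in terms of the enthalpy $p=U'(\rho)$, continued below the value $U'(0)$ in the vacuum. Let $U^*(s)=\sup_{r\ge0}\,(rs-U(r))$.

\begin{definition}[Regular solution]\label{def:reg}
A solution $(\rho,u)$ of \eqref{eq:euler} or \eqref{eq:porous} is \emph{regular} if $u$ extends from $\{\rho>0\}$ to a field on $[0,T]\times\R^d$ tangent to $\partial M$, if $\rho=(U^*)'(p)$ on $M$ for some $p\in C^1([0,T]\times\R^d)$, and if the following holds for some $\Lambda\ge1$, with $g=\partial_tp+u\cdot\nabla p$.
\begin{enumerate}
\item[(R1)] $u$, $p$ and $g$ are continuous and bounded by $\Lambda$ in $C^{1,1}(\R^d)$ at each time, and $\nabla p$ is $\Lambda$-Lipschitz in time.
\item[(R2)] $|g|\le\Lambda\,(U'(0)-p)$ at the points of $[0,T]\times M$ where $\rho=0$.
\item[(R3)] In the case of \eqref{eq:euler}, $u$ is $C^1$, and $u$, $Du$, $\nabla g$ are $\Lambda$-Lipschitz in time.
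\end{enumerate}
\end{definition}

This class contains the smooth solutions of \cite{GMN} as well as the Barenblatt profiles; see Remark \ref{rem:reg} for the precise statement. For the Euler equations we prove the following.

\begin{theorem}\label{th:euler}
Let $(\rho,u)$ be a regular solution of \eqref{eq:euler}, let $\tau\le\eps\le1/(2\Lambda)$, and let $X_N$ solve \eqref{eq:deuler} with $\dot X_N(0)=u(0,\Id_N)$. If $X_N(0)=\Id_N$, then
\begin{equation}\label{eq:est32}
\Err\le C\Big(\frac{\delta_N^2}{\eps}+\eps^{3/2}+\frac{\tau^2}{\eps^2}\Big).
\end{equation}
If moreover $\nabla p(0)$ coincides on $S_0$ with a Lipschitz field $\xi$ tangent to $\partial M$, then
\begin{equation}\label{eq:est2}
\Err\le C\Big(\frac{\delta_N^2}{\eps}+\eps^{2}+\frac{\tau^2}{\eps^2}\Big).
\end{equation}
With the initial positions $X_N(0)=\Id_N+\eps\nabla p(0,\Id_N)$, estimate \eqref{eq:est2} holds for every regular solution. The constants depend only on $\Lambda$, $U$, $M$, $T$ and, where relevant, on the Lipschitz norm of $\xi$.
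\end{theorem}

For the gradient flow the tangency condition is automatic, and the error is smaller still in the Wasserstein distance $W_1$.

\begin{theorem}\label{th:grad}
Let $\rho$ be a regular solution of \eqref{eq:porous}, let $\tau\le\eps\le1/(2\Lambda)$, and let $X_N$ solve \eqref{eq:dgrad} with $X_N(0)=\Id_N$. Then \eqref{eq:est2} holds. If $\partial M$ is smooth and $\rho$ is smooth and positive on $[0,T]\times M$, then also
\begin{equation}\label{eq:estW1}
\sup_{t\in[0,T]}W_1(\rho_N(t),\rho(t))\le C\Big(\frac{\delta_N^2}{\eps}+\eps+\frac\tau\eps\Big),
\end{equation}
with $C$ depending only on $\rho$, $U$, $M$ and $T$.
\end{theorem}

For $\eps=h_N^{2/3}$ and $\tau=\eps^2$, estimate \eqref{eq:est2} gives $\Err^{1/2}=O(h_N^{2/3})$. Similarly, \eqref{eq:est32} gives the order $3/5$. The distance in \eqref{eq:estW1} is not squared. If $\delta_N\lesssim N^{-1/d}$, the choice $\eps=\sqrt\tau=N^{-1/d}$ used in the experiments of \cite{GMN} yields the rate $N^{-1/d}$, and no measure with $N$ atoms approximates a bounded density faster. The next result shows that \eqref{eq:est32} and \eqref{eq:est2} are optimal as well, in the worst case over solutions and partitions.

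\begin{theorem}\label{th:sharp}
Let $P(r)=r$ and $X_N(0)=\Id_N$. There are $c,C,T>0$ such that the following holds for $\eps\le c$ and $\tau\le c\eps$. The first two statements apply to both schemes.
\begin{enumerate}
\item[(i)] Let $M=[0,1]^d$, $\rho=1$ and $u=0$. If $1/h$ is an even integer and $h^2\le c\eps$, there is a partition into $N=h^{-d}$ sets of equal mass with $h_N\le Ch$ and $\Err\ge ch^2/\eps$.
\item[(ii)] On $M=[0,1]^d$ there is a smooth positive solution, with $\nabla p$ tangent to $\partial M$, such that $\Err^{1/2}\ge c(\eps+\tau/\eps)-C\delta_N^2/\eps$ for every partition.
\item[(iii)] For the solution of \eqref{eq:euler} given by the rigid rotation of the unit disc, one has $\liminf\eps^{-3/2}\Err>0$ whenever $\eps\to0$ and $\delta_N^2/\eps+\tau^2/\eps^2=o(\eps^{3/2})$.
\end{enumerate}
\end{theorem}

Our last theorem requires no regularity. Let $M$ be convex, let $U$ be given by \eqref{eq:power}, and let $\int_MU(\rho_0)<\infty$. By the \emph{weak solution} of \eqref{eq:porous} we mean the weakly continuous curve of probability densities on $M$, starting from $\rho_0$ and with bounded energy, such that
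\begin{equation}\label{eq:weak}
P(\rho)\in L^1(0,T;W^{1,1}(\inte M)),\quad \int_0^T\!\!\int_M\frac{|\nabla P(\rho)|^2}{\rho}<\infty,\quad \partial_t\rho=\dv(\mathbf 1_M\nabla P(\rho)),
\end{equation}
the equation being understood in $(0,T)\times\R^d$. This curve exists and is unique: it is the Wasserstein gradient flow of the internal energy \cite[Theorems 10.4.9, 11.1.4 and 11.2.1]{AGS}.

\begin{theorem}\label{th:weak}
Let $M$ be convex, let $U$ be given by \eqref{eq:power} with $m\ge1$, and let all particles have mass $1/N$. Set
\[
\beta=\frac{d(m-1)}{d(m-1)+2m}\in[0,1).
\]
For all $N$ and $\tau\le\eps\le1$ there is a set $\mc B\subset M^N$, independent of $\rho_0$, of Lebesgue measure $|\mc B|\le e^{-N/\eps}|M|^N$, with the following property. Consider a sequence of solutions of \eqref{eq:dgrad} with
\begin{equation}\label{eq:scaling}
\eps\to0,\qquad N\eps^{d/2}\to\infty,\qquad \tau/\eps^{1+\beta}\to0 .
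\end{equation}
Suppose that $X_N(0)\in M^N\setminus\mc B$, that $\mc F_\eps(X_N(0))$ is bounded, and that $\rho_N(0)\to\rho_0$ weakly. Then $\sup_{[0,T]}W_2(\rho_N,\rho)\to0$, where $\rho$ is the weak solution of \eqref{eq:porous}.
\end{theorem}

The choice $\tau=\eps^2$ is always allowed. For the heat equation and $h_N\simeq N^{-1/d}$, the conditions \eqref{eq:scaling} are exactly those under which the right-hand side of \eqref{eq:old} tends to zero. An exponentially small perturbation suffices to avoid $\mc B$. Indeed, assume $\delta_N^2\le C\eps$, draw $\zeta$ uniformly in $M^N$, and set
\[
X_N(0)=(1-\vartheta)\,\Id_N+\vartheta\zeta,\qquad\vartheta=e^{-1/(2d\eps)} .
\]
Taking $Y=\Id$ in \eqref{eq:my} bounds the initial energy, and $X_N(0)\in\mc B$ has probability at most $e^{-N/(2\eps)}$. The scheme therefore converges almost surely.

\begin{remark}
Under the hypotheses of Theorem \ref{th:weak} an exceptional set is necessary (Remark \ref{rem:frozen}). We do not know whether, for non-smooth solutions, the unperturbed choice $X_N(0)=\Id_N$ always converges when $\delta_N^2/\eps\to0$. Nor do we know whether $\tau/\eps\to0$ would suffice when $m>1$.
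\end{remark}

Like \eqref{eq:old}, Theorems \ref{th:euler} and \ref{th:grad} rest on the relative entropy method \cite{Da,GLT}. The gain comes from two changes. We modulate the regularized energy by its own duality gap, which improves the dependence on $\eps$. We also transport $Y_n$ by the exact flow during each step, which improves the dependence on $\tau$. Theorem \ref{th:weak} has a different mechanism. It was noticed in \cite{LMSS} that the discrete flow cannot contract too fast. We show that it strongly expands volume in $M^N$ at configurations with many long cells. As $M^N$ has finite volume, few trajectories can visit such configurations often.

\section{Moreau-Yosida regularization}
We recall the dual description of \eqref{eq:my}, for which see \cite{LMSS,Sar} and \cite[Proposition 5.2]{GMN}. The function $U^*$ is nonnegative, nondecreasing, convex and $C^1$, and $U^*(s)=P(r)$ whenever $r=(U^*)'(s)$. Given distinct points $x_i$ and weights $w\in\R^N$, let
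\[
\psi(y)=\max_i\Big(w_i-\frac{|y-x_i|^2}{2\eps}\Big).
\]
The Laguerre cell $L_i$ is the set of points of $M$ where the index $i$ attains this maximum.

\begin{proposition}\label{prop:dual}
If $X_N=(x_i)_i$ consists of distinct points, then
\begin{equation}\label{eq:dual}
\mc F_\eps(X_N)=\max_{w\in\R^N}\ \sum_i\rho_0[P_i]\,w_i-\int_MU^*(\psi).
\end{equation}
For the optimal weights, $\sigma=(U^*)'(\psi)$ satisfies $\sigma[L_i]=\rho_0[P_i]$, and $Y$ is a minimizer in \eqref{eq:my} if and only if it pushes $\rho_0|_{P_i}$ to $\sigma|_{L_i}$ for all $i$. In particular $B(X_N)\coloneqq\Pi_NY$ is the vector of the barycenters $b_i$ of the measures $\sigma|_{L_i}$.
\end{proposition}

\begin{proof}
If $\mc F(Y)<\infty$ and $\mu=Y_\#\rho_0$, then for every $w$
\[
\frac{\|X_N-Y\|^2}{2\eps}+\mc F(Y)\ge\sum_i\rho_0[P_i]w_i+\int_M(U(\mu)-\psi\mu)\ge\sum_i\rho_0[P_i]w_i-\int_MU^*(\psi).
\]
Equality holds exactly when $Y\in L_i$ a.e.\ on $P_i$ and $\mu=(U^*)'(\psi)$. The right-hand side is a concave $C^1$ function of $w$. It tends to $-\infty$ at infinity, because $\psi\ge\max_iw_i-C$ on $M$ and $U^*$ is superlinear at $+\infty$. At a maximizer $\sigma[L_i]=\rho_0[P_i]$, so that equality can be achieved.
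\end{proof}

Coinciding particles are treated by merging them. The following identity is a form of \cite[Lemma 2.2]{GMN}.

\begin{lemma}\label{lem:force}
Let $v$ be a Lipschitz field on $\R^d$ tangent to $\partial M$. For $t\in[t_n,t_{n+1})$,
\begin{equation}\label{eq:force}
-\frac{\langle V,v(X_N)\rangle}{\eps}=\int_MP(\sigma_n)\dv v-\frac{\langle X_N-X_N(t_n),v(Y_n)\rangle}{\eps}-\frac{\langle V,v(X_N)-v(Y_n)\rangle}{\eps}.
\end{equation}
The left-hand side equals $\langle\ddot X_N,v(X_N)\rangle$ for \eqref{eq:deuler} and $\langle\dot X_N,v(X_N)\rangle$ for \eqref{eq:dgrad}.
\end{lemma}

\begin{proof}
The function $P(\sigma_n)=U^*(\psi)$ is Lipschitz, with gradient $\sigma_n(y)(x_i-y)/\eps$ on $L_i$. Hence $\langle X_N(t_n)-Y_n,v(Y_n)\rangle/\eps=-\int_MP(\sigma_n)\dv v$, and \eqref{eq:force} follows by rearranging. The last statement holds because $v(X_N)\in\X_N$.
\end{proof}

\section{Modulated energy}\label{sec:mod}
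In this section $(\rho,u)$ is a regular solution and $\eps\le1/(2\Lambda)$. On $\{\rho>0\}$ the continuity equation reads $g=-P'(\rho)\dv u$. On the same set $D_tu\coloneqq\partial_tu+u\cdot\nabla u=-\nabla p$ for \eqref{eq:euler}, and $u=-\nabla p$ for \eqref{eq:porous}.

\begin{remark}\label{rem:reg}
In \cite{GMN} it is assumed that $\rho_0\in C^{1,1}$ and that $u$, together with $\partial_tu$ in the Euler case, is bounded in $C^{2,1}$. Such solutions are regular if $\rho_0>0$, or if $U'$ and $P'$ are $C^{1,1}$ up to $r=0$. The latter condition holds when $U$ is smooth on $[0,\infty)$, and for all power laws for which \cite{GMN} allows vacuum. To check regularity, extend $(\rho,u)$ to a solution of the continuity equation on $\R^d$ as in \cite[Lemma 4.1]{GMN}, continue $U'$ affinely to $r<0$ if needed, and take $p=U'(\rho)$. Then $g=-P'(\rho)\dv u$ everywhere, and (R1)--(R3) follow.

Suppose next that $m>1$ in \eqref{eq:power}, that the support of $\rho$ is a smooth moving domain inside $\inte M$, and that $p$ and $u$ are smooth up to its boundary, on which $\nabla p\ne0$. This is the physical vacuum condition, and the Barenblatt profiles satisfy it. Extend $p$ and $u$ smoothly, with $p<0$ outside the support and $u=0$ near $\partial M$. In the vacuum $|p|$ is comparable to the distance to the free boundary, on which $g$ vanishes. Thus (R2) holds and the solution is regular.
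\end{remark}

Consider the Hopf-Lax transform of the enthalpy,
\[
q(t,x)=\min_{y\in\R^d}\ \frac{|x-y|^2}{2\eps}+p(t,y).
\]
The function being minimized has Hessian between $1/(2\eps)$ and $3/(2\eps)$. Its minimizer $z=z(t,x)$ is determined by $x=z+\eps\nabla p(t,z)$ and is Lipschitz in $(t,x)$. Consequently $q$ is $C^1$, with $\nabla q(t,x)=\nabla p(t,z)$ and $\partial_tq(t,x)=\partial_tp(t,z)$, and
\begin{equation}\label{eq:E}
\frac{|y-z|^2}{4\eps}\le E(t,x,y)\coloneqq\frac{|x-y|^2}{2\eps}+p(t,y)-q(t,x)\le\frac{|y-z|^2}{\eps}.
\end{equation}

\begin{definition}[Relative internal energy]
For $X_N\in\X_N$ and $Y\in\X$ with $\mc F(Y)<\infty$, we set
\begin{equation}\label{eq:G}
\mc G(t,X_N,Y)=\frac{\|X_N-Y\|^2}{2\eps}+\mc F(Y)-\int q(t,X_N)\ed\rho_0+\int_MU^*(p(t)).
\end{equation}
\end{definition}

The minimizers of \eqref{eq:my} also minimize $\mc G(t,X_N,\cdot)$. Moreover $\mc G$ is a sum of two nonnegative terms: with $\sigma=Y_\#\rho_0$,
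\begin{equation}\label{eq:split}
\mc G=\int E(t,X_N,Y)\ed\rho_0+\int_M\Gamma(\sigma,p),\qquad\Gamma(r,s)\coloneqq U(r)+U^*(s)-rs\ge0 .
\end{equation}
Write $f(r|s)=f(r)-f(s)-f'(s)(r-s)$. Where $\rho>0$ we have $\Gamma(r,p)=U(r|\rho)$. By Taylor's formula, \eqref{eq:pbound} gives the inequality of \cite{GLT,GMN},
\begin{equation}\label{eq:relp}
|P(r|s)|\le A\,U(r|s)\qquad(r\ge0,\ s>0).
\end{equation}

\begin{definition}[Relative velocity]
Let $a=\nabla g-(Du)^T\nabla p$. For a curve $X_N$ in $\X_N$ we set
\[
Z=z(t,X_N)\in\X_N,\qquad\Theta=\dot X_N-u(t,Z)-\eps\,a(t,Z)\in\X_N .
\]
\end{definition}

For smooth solutions $a=D_t\nabla p$, so that $u+\eps a$ is the velocity of the point $z+\eps\nabla p(t,z)$ when $z$ moves with the fluid.

\begin{lemma}\label{lem:der}
On some time interval, let $X_N$ be $C^1$ and let $\dot Y=u(t,Y)$, where $\sigma=Y_\#\rho_0$ is a bounded density on $M$. Then
\[
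\ddt\mc G(t,X_N,Y)\le\frac{\langle Z-Y,\Theta\rangle}{\eps}+C\,\mc G(t,X_N,Y).
\]
\end{lemma}

\begin{proof}
We differentiate the two terms of \eqref{eq:split}. Let $x,y,z$ be the values of $X_N,Y,Z$ at a point of $S_0$. Using $(x-y)/\eps=(z-y)/\eps+\nabla p(z)$ and then (R1), we find
\begin{align*}
\ddt E&=\frac{x-y}{\eps}\cdot(\dot x-u(y))+g(y)-\partial_tp(z)-\nabla p(z)\cdot\dot x\\
&=\frac{z-y}{\eps}\cdot(\dot x-u(y))+g(y)-g(z)-\nabla p(z)\cdot(u(y)-u(z))\\
&=\frac{z-y}{\eps}\cdot\big(\dot x-u(z)-\eps a(z)\big)+O\Big(\frac{|y-z|^2}{\eps}\Big).
\end{align*}
The remainder is $O(E)$ by \eqref{eq:E}.

Since $\sigma$ is transported by $u$, the derivatives of $\int_MU(\sigma)$ and $\int_Mp\sigma$ are $-\int_MP(\sigma)\dv u$ and $\int_Mg\sigma$. Since $\rho\nabla p=\nabla P(\rho)$, the derivative of $\int_MU^*(p)$ is $\int_M\rho\,\partial_tp=\int_M(\rho g+P(\rho)\dv u)$. Therefore
\begin{equation}\label{eq:dGamma}
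\ddt\int_M\Gamma(\sigma,p)=-\int_M\big[(P(\sigma)-P(\rho))\dv u+(\sigma-\rho)g\big].
\end{equation}
Where $\rho>0$ the bracket equals $P(\sigma|\rho)\dv u$, which is $O(\Gamma(\sigma,p))$ by \eqref{eq:relp}. Where $\rho=0$ we have $p\le U'(0)$, so $U'(0)$ is finite and $P'(s)=sU''(s)\to0$ along some sequence $s\to0$. Then \eqref{eq:relp} yields $P(r)\le A(U(r)-U'(0)r)$. By (R2), the modulus of the bracket is at most
\[
C\big(U(\sigma)-U'(0)\sigma\big)+\Lambda\,(U'(0)-p)\,\sigma\le C\,\Gamma(\sigma,p).\qedhere
\]
\end{proof}

In what follows $\eta^2$ denotes the sum in parentheses in \eqref{eq:est32} or \eqref{eq:est2}, according to the case considered. Thus $\eta\ge\eps$ and $\eta\ge\tau/\eps$.

\begin{lemma}\label{lem:init}
In each case of Theorems \ref{th:euler} and \ref{th:grad}, $\mc G(0,X_N(0),Y_0)\le C\eta^2$.
\end{lemma}

\begin{proof}
By minimality we may replace $Y_0$ by any competitor. Write $p_0=p(0)$. If $X_N(0)=\Id_N+\eps\nabla p_0(\Id_N)$, then $Z(0)=\Id_N$, and the competitor $\Id$ gives $\mc G\le\delta_N^2/\eps$ by \eqref{eq:E} and \eqref{eq:split}.

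Let now $X_N(0)=\Id_N$. Take a Lipschitz field $\xi$ tangent to $\partial M$ with $|\xi|\le C_0$. Let $k(x)-1$ be its Lipschitz constant on the ball of radius $2C_0\eps$ about $x$, and suppose $\eps k\le C$. Let $y_s$ be the flow of $-\xi$, and set $\sigma^s=(y_s)_\#\rho_0$ and $f(s)=\int_M\Gamma(\sigma^s,p_0)$. Then $f(0)=0$, and the computation leading to \eqref{eq:dGamma} gives
\[
f'(s)=\int_M(P(\sigma^s)-P(\rho_0))\dv\xi+\int\big[(\xi\cdot\nabla p_0)\circ y_s-\xi\cdot\nabla p_0\big]\ed\rho_0 .
\]
For $s\le\eps$ we have $\sigma^s=e^{O(sk)}\rho_0\circ y_{-s}$. The function $P(\rho_0)=U^*(p_0)$ is Lipschitz. Also $rP'(r)\le(1+A)P(r)$, as one sees by integrating $(rP')'\le(1+A)P'$. Hence $|P(\sigma^s)-P(\rho_0)|\le Csk$, and $f'(s)\le Cs\int_Mk^2$. Furthermore,
\[
|y_\eps-\Id+\eps\xi|\le C\eps^2k,\qquad|Z(0)-\Id+\eps\nabla p_0|\le C(|\Id_N-\Id|+\eps^2).
\]
The competitor $y_\eps$ therefore gives
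\[
\mc G(0,\Id_N,Y_0)\le C\Big(\frac{\delta_N^2}{\eps}+\eps\|\xi-\nabla p_0\|^2+\eps^2\int_Mk^2\Big).
\]
Under the tangency condition we can take $\xi=\nabla p_0$ on $S_0$ with $k$ bounded. For \eqref{eq:porous} the field $\xi=-u(0)$ has these properties. In the remaining case take $\xi=\min\{1,\operatorname{dist}(\cdot,\R^d\setminus M)/\sqrt\eps\}\,\nabla p_0$. Then $k\le C\eps^{-1/2}$, and outside a boundary layer of volume $O(\sqrt\eps)$ we have $\xi=\nabla p_0$ and $k\le C$. The last two terms are then $O(\eps^{3/2})$.
\end{proof}

\section{Convergence of the fully discrete scheme}\label{sec:conv}
For $t\in[t_n,t_{n+1})$ let $Y(t)$ solve $\dot Y=u(t,Y)$ with $Y(t_n)=Y_n$. Since $u$ is tangent to $\partial M$, the measure $\sigma(t)=Y(t)_\#\rho_0$ is a bounded density on $M$. We write $\mc G(t)=\mc G(t,X_N(t),Y(t))$. By the minimality of $Y_n$,
\begin{equation}\label{eq:jump}
\mc G(t_n)\le\mc G(t_n^-).
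\end{equation}

\begin{proof}[Proof of Theorem \ref{th:euler}]
\textbf{Step 1: Estimates common to both schemes.} Let $G=\Pi_N(Z-Y)/\eps$. Since $V=\eps\nabla p(Z)+(Z-Y)+(Y-Y_n)$ and $|Y-Y_n|\le\Lambda\tau$, we have pointwise
\begin{equation}\label{eq:forcesplit}
\Pi_NV/\eps=\nabla p(Z)+G+O(\tau/\eps).
\end{equation}
The relation $X_N=Z+\eps\nabla p(t,Z)$ gives $|\dot Z-\dot X_N|\le\eps\Lambda(1+|\dot Z|)\le\frac12|\dot Z-u(Z)|+C\eps$ for a.e.\ $t$, whence
\begin{equation}\label{eq:Zdot}
|\dot Z-u(Z)|\le2|\Theta|+C\eps .
\end{equation}
Set $\mc Z=\mc G+\frac12\|Z-X\|^2$. Using Lemma \ref{lem:der}, the fact that $\Theta\in\X_N$, and \eqref{eq:Zdot}, we obtain on each time step
\begin{equation}\label{eq:dZ}
\ddt\mc Z\le\langle G,\Theta\rangle+\frac14\|\Theta\|^2+C(\mc Z+\eps^2).
\end{equation}

\textbf{Step 2: Time derivative of the relative velocity.} By (R1) and (R3), $a$ is Lipschitz in $(t,x)$. Hence \eqref{eq:Zdot} implies
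\[
\ddt\big[u(t,Z)+\eps a(t,Z)\big]=D_tu(t,Z)+O(|\Theta|+\eps).
\]
The field $D_tu+\nabla p$ is Lipschitz in space and vanishes at $X(t)$. With \eqref{eq:deuler} and \eqref{eq:forcesplit} this gives
\[
\dot\Theta=-G+O\big(|\Theta|+|Z-X|+\eps+\tau/\eps\big).
\]

\textbf{Step 3: Gr\"onwall's argument.} Let $\mc E=\mc Z+\frac12\|\Theta\|^2$. The terms $\langle G,\Theta\rangle$ cancel, so that $\dot{\mc E}\le C(\mc E+\eps^2+\tau^2/\eps^2)$ on each step. The curves $Z$ and $\Theta$ are continuous, so by \eqref{eq:jump} the jumps of $\mc E$ are nonpositive. At $t=0$ we have $\|\Theta\|\le C\eps$ and $\|Z-X\|\le\delta_N+C\eps$, and Lemma \ref{lem:init} gives $\mc E(0)\le C\eta^2$. Thus $\mc E\le C\eta^2$ on $[0,T]$. The theorem follows because $|X_N-Z|\le\Lambda\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:grad}]
\textbf{Step 1: The energy estimate.} The field $u+\nabla p$ is Lipschitz and vanishes at $X(t)$. By \eqref{eq:dgrad} and \eqref{eq:forcesplit}, $\Theta=-G+O(|Z-X|+\eps+\tau/\eps)$. Inserting this in \eqref{eq:dZ}, we get
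\[
\ddt\mc Z+\frac12\|\Theta\|^2\le C\Big(\mc Z+\eps^2+\frac{\tau^2}{\eps^2}\Big),
\]
and \eqref{eq:est2} follows as above. We record that for both schemes
\begin{equation}\label{eq:summary}
\sup_{[0,T]}\Big(\|X_N-X\|^2+\frac{\|V-\eps\nabla p(X)\|^2}{\eps}+\int_M\Gamma(\sigma,p)\Big)+\int_0^T\|\dot X_N-\dot X\|^2\le C\eta^2 .
\end{equation}
The bound on $V$ comes from its decomposition before \eqref{eq:forcesplit} and from \eqref{eq:E}.

\textbf{Step 2: The dual problem.} We prove \eqref{eq:estW1} by a duality argument in the spirit of Aubin and Nitsche. Let $\omega=\delta_N^2/\eps+\eps+\tau/\eps$. We may assume $\omega\le1$, since otherwise \eqref{eq:est2} suffices. Then $\eta^2$, $\sqrt\eps\,\eta$, $\delta_N$, $\|V\|$ and $\|V\|^2/\eps$ are all $O(\omega)$.

Fix $t_*\le T$ and a $1$-Lipschitz function $f$ on $\R^d$ vanishing at some point of $M$. Continue $P'(\rho)$ as a smooth positive function beyond $T$, and solve
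\[
\partial_t\varphi+P'(\rho)\Delta\varphi=0\ \text{ in }M,\qquad\nabla\varphi\cdot n_{\partial M}=0,\qquad\varphi(t_*+\eps)=f .
\]
Put $s=t_*+\eps-t$. The Gaussian bounds for this problem give $|\varphi(t)-f|\le C\sqrt s$ on $M$. The local Schauder estimates on cylinders of radius comparable to $\sqrt s$ then give $\|\varphi(t)\|_{W^{k,\infty}}\le Cs^{(1-k)/2}$ for $1\le k\le4$; see \cite[Chapter IV]{LSU}. By the equation, $\|\partial_t\varphi(t)\|_{W^{k,\infty}}\le Cs^{-(k+1)/2}$ for $0\le k\le2$. We extend $\varphi(t)$ to $\R^d$ by Stein's linear operator \cite{St}, which preserves these two bounds.

\textbf{Step 3: The error in $W_1$.} For $t\le t_*$, apply \eqref{eq:force} with $v=\nabla\varphi(t)$ and subtract the equation for $\rho$. This gives
\begin{align*}
\ddt\int\varphi\ed(\rho_N-\rho)={}&\int\partial_t\varphi\ed(\rho_N-\sigma_n)+\int_MP(\sigma_n|\rho)\Delta\varphi\\
&+O\Big(\frac{\|X_N-X_N(t_n)\|}{\eps}+\frac{\omega}{\sqrt s}\Big).
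\end{align*}
The last term has time integral $O(\omega)$, because $\int_0^T\|\dot X_N\|\le C$. So does the second, by \eqref{eq:relp} and because $\int_M\Gamma(\sigma_n,p(t))\le C(\eta^2+\tau)$. For the first we use Taylor's formula, then \eqref{eq:dgrad} and \eqref{eq:summary}:
\begin{align*}
\int\partial_t\varphi\ed(\rho_N-\sigma_n)&=\langle\nabla\partial_t\varphi(X_N),V\rangle+O(s^{-3/2}\|V\|^2)\\
&=-\eps\int_M\rho u\cdot\nabla\partial_t\varphi+O\big(\eps s^{-1}\|\dot X_N-\dot X\|+\eps s^{-3/2}(\eta+\omega)\big).
\end{align*}
After an integration by parts the leading term is $O(\eps s^{-1/2})$. Since $s\ge\eps$, the remainder has time integral $O(\sqrt\eps\,(\eta+\omega))=O(\omega)$. At $t=0$ we have $|\int\varphi\ed(\rho_N-\rho)|\le C\delta_N$. Hence $|\int\varphi\ed(\rho_N-\rho)|\le C\omega$ at $t=t_*$.

Finally, $\Gamma(r,p)\ge c\min\{|r-\rho|^2,|r-\rho|\}$, so $\|\sigma-\rho\|_{L^1}\le C\eta$. The function $f-\varphi(t_*)$ is $C$-Lipschitz on $\R^d$ and is $O(\sqrt\eps)$ on $M$. Therefore, at time $t_*$,
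\[
\Big|\int(f-\varphi)\ed(\rho_N-\rho)\Big|\le C\|X_N-Y\|+C\sqrt\eps\,\|\sigma-\rho\|_{L^1}\le C\omega .
\]
Taking the supremum over $f$ proves \eqref{eq:estW1}.
\end{proof}

\section{Optimality of the estimates}
In this section $P(r)=r$, so that $p=\log\rho$ and $\int_MP(\sigma_n)\dv v=\int\dv v(Y_n)\ed\rho_0$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\textbf{Part (i).} Split $[0,2h]$ into $[0,\frac h2]\cup[h,\frac{3h}2]$ and its complement, whose barycenters are $\frac{3h}4$ and $\frac{5h}4$. Repeat this pattern periodically in the first coordinate, and take products with intervals of length $h$ in the others. Each cube of the grid of side $h$ then contains one particle, displaced from its center by $\pm s(0)$ along the first axis, with $s(0)=h/4$. Particles in adjacent cubes are mirror images of each other.

For any configuration of this form with $|s|<h/2$, equal weights are optimal in \eqref{eq:dual} and the Laguerre cells are the cubes. The form is therefore preserved by both schemes. On each cube $\sigma$ is proportional to $e^{-|y-x_i|^2/(2\eps)}=1+O(h^2/\eps)$, so its barycenter is within $O(h^3/\eps)$ of the center. The schemes reduce to $\eps\ddot s=-s+O(h^3/\eps)$ and $\eps\dot s=-s+O(h^3/\eps)$. By Duhamel's formula, for $h^2/\eps$ small, $|s|<h/2$ on $[0,\sqrt\eps]$ in both cases. In the first case $\sqrt\eps\,\dot s(\sqrt\eps)=-\frac h4\sin1+O(h^3/\eps)$. In the second $s(\eps)=\frac{h}{4e}+O(h^3/\eps)$, and $\int_0^\eps\dot s^2\ge(s(0)-s(\eps))^2/\eps$. In both cases $\Err\ge ch^2/\eps$.

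\textbf{Part (ii).} Let $x^1$ be the first coordinate. Take $\rho_0=1+b\cos\pi x^1$ and $u(0)=-\nabla\log\rho_0$. Both models have a smooth $2$-periodic solution on a short time interval, depending only on $x^1$, with $\rho$ even and $u$ odd. Thus $u$ and $\nabla p$ are tangent to $\partial M$. Let $v=(\sin\pi x^1,0,\dots,0)$ and
\[
I_1(t)=\int_M\rho\,\nabla p\cdot(\nabla\dv v+Dv\,\nabla p),\qquad I_2(t)=\int_M\rho\,u\cdot v .
\]
Then $I_1(0)=b\pi^3/2+O(b^2)$ and $I_2(0)=b\pi/2$. We fix $b>0$ and $T$ so small that $I_1,I_2\ge c>0$ on $[0,T]$.

By \eqref{eq:summary}, $V=\eps\nabla p(X)+O(\sqrt\eps\,\eta)$ in $\X$. Hence, for any fixed smooth periodic $f$, we have $f(X_N)-f(Y_n)=\eps\nabla f(X)\cdot\nabla p(X)+O(\sqrt\eps\,\eta)$ in $L^2_{\rho_0}$. Applying this to $v$ and $\dv v$ in \eqref{eq:force}, we get
\[
-\frac{\langle V,v(X_N)\rangle}{\eps}=\int\dv v(X_N)\ed\rho_0-\eps I_1-\frac{\langle X_N-X_N(t_n),v(Y_n)\rangle}{\eps}+O(\sqrt\eps\,\eta+\eta^2).
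\]
Again by \eqref{eq:summary}, the time integral of the last fraction is
\[
\sum_n\int_{t_n}^{t_{n+1}}\frac{t-t_n}{\eps}\,I_2(t)\ed t+O\Big(\frac{\tau\eta}{\eps}\Big)\ge c\,\frac\tau\eps-C\eta^2 .
\]
Let $k=2$ for \eqref{eq:euler} and $k=1$ for \eqref{eq:porous}. The exact flow satisfies $\langle\partial_t^kX,v(X)\rangle=\int\dv v(X)\ed\rho_0$. Therefore
\[
\int_0^T\big[\langle\partial_t^kX,v(X)\rangle-\langle\partial_t^kX_N,v(X_N)\rangle\big]\ed t\ge c\Big(\eps+\frac\tau\eps\Big)-C\big(\Err^{1/2}+\sqrt\eps\,\eta+\eta^2\big).
\]
The left-hand side is $O(\Err^{1/2}+\eta^2)$; for $k=2$ this is seen by integrating by parts in time. Young's inequality for $\sqrt\eps\,\eta$ now gives $\eps+\tau/\eps\le C(\Err^{1/2}+\eta^2)$. Since $\eta^2\le\delta_N^2/\eps+(\eps+\tau/\eps)^2$, the claim follows when $\eps+\tau/\eps$ is small.

\textbf{Part (iii).} Here $u=x^\perp$ and $p=|x|^2/2+\mathrm{const}$ on $M$. Suppose that $\Err=o(\eps^{3/2})$ along a sequence. Uniformly for $t\le\sqrt\eps$ we then have
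\[
\|\dot X_N-\dot X\|=o(\eps^{3/4}),\qquad\|X_N-X\|=o(\eps^{5/4}),\qquad\|V-\eps\nabla p(X)\|=O(\eps^{5/4}).
\]
The second bound follows from the first and from $\delta_N=o(\eps^{5/4})$, and the third from \eqref{eq:summary}.

Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$, and set
\[
v(x)=\chi\Big(\frac{|x|-1}{\sqrt\eps}\Big)x,\qquad\tilde v=v-\eps\nabla\dv v .
\]
The derivatives of order $j\ge0$ of both fields are $O(\eps^{-j/2})$. Let $\mc A(t)\subset S_0$ be the set where $|X|\ge1-3\sqrt\eps$ or $|X_N-X|\ge\sqrt\eps$ or $|V|\ge\sqrt\eps$. Outside $\mc A$, the field $v$ vanishes near $X$, $X_N$ and $Y_n$. By Chebyshev's inequality $\rho_0[\mc A]=O(\sqrt\eps)$, and so $\|\mathbf 1_{\mc A}V\|^2=O(\eps^{5/2})$.

The last two terms of \eqref{eq:force} are thus $O(\tau/\eps+\eps)=o(\sqrt\eps)$. For the first, Taylor's formula and \eqref{eq:deuler} give
\[
\int\dv v(Y_n)\ed\rho_0=\int\dv v(X_N)\ed\rho_0+\eps\langle\ddot X_N,\nabla\dv v(X_N)\rangle+O(\eps).
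\]
Replacing $\dv v(X_N)$ by $\dv v(X)$ costs $C\eps^{-1}\rho_0[\mc A]^{1/2}\|X_N-X\|=o(\sqrt\eps)$. Hence
\[
\langle\ddot X_N,\tilde v(X_N)\rangle=\int_M\rho\dv v+o(\sqrt\eps).
\]
On $\partial M$ we have $v=0$ and $\dv v=\eps^{-1/2}$. With $c_0=\int_{\partial M}\nabla\rho\cdot n_{\partial M}>0$, integration by parts gives
\[
\langle\ddot X,\tilde v(X_N)\rangle=-\int_M\nabla\rho\cdot\tilde v+o(\sqrt\eps)=\int_M\rho\dv v+c_0\sqrt\eps+o(\sqrt\eps).
\]
Finally $\|\mathbf 1_{\mc A}\dot X_N\|=O(\eps^{1/4})$, so that $\langle\dot X-\dot X_N,D\tilde v(X_N)\dot X_N\rangle=o(\sqrt\eps)$. The function $J=\langle\dot X-\dot X_N,\tilde v(X_N)\rangle$ therefore satisfies $J(\sqrt\eps)-J(0)=c_0\eps+o(\eps)$. But $|J|\le C\rho_0[\mc A]^{1/2}\|\dot X-\dot X_N\|=o(\eps)$, a contradiction.
\end{proof}

\section{Convergence towards weak solutions}
We now work in the setting of Theorem \ref{th:weak}. No exact flow is used, and $X$ denotes a configuration in $\X_N=(\R^d)^N$, where $\|X\|^2=\frac1N\sum_i|x_i|^2$. By \eqref{eq:my}, the function
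\[
\Psi(X)=\tfrac12\|X\|^2-\eps\mc F_\eps(X)=\max_{Y\in\X}\ \langle X,Y\rangle-\tfrac12\|Y\|^2-\eps\mc F(Y)
\]
is convex, and $B(X)$ is a subgradient of $\Psi$ at $X$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, for almost every $X$ the function $\Psi$ has a second-order expansion with Hessian $H=H(X)\ge0$, and $B$ is differentiable with $DB=H$. We call $X\in M^N$ \emph{admissible} if its points are distinct and it has these properties. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H$, with $\lambda_k=0$ for $k>dN$. We will use the truncated trace
\begin{equation}\label{eq:trace}
\mc T(X)=\frac1{N\theta}\sum_k\log(1+\theta\lambda_k),\qquad\theta=\frac\tau\eps .
\end{equation}
We first bound $\mc T$ along most trajectories, and then show that it controls the size of the cells.

\subsection{The exceptional set}
\begin{lemma}\label{lem:volume}
There is a set $\mc B\subset M^N$ with $|\mc B|\le e^{-N/\eps}|M|^N$ such that, for every solution of \eqref{eq:dgrad} with $X_N(0)\in M^N\setminus\mc B$, all the configurations $X_N(t_n)$ are admissible and
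\begin{equation}\label{eq:tracebound}
\tau\sum_{n<N_T}\mc T(X_N(t_n))\le dT+1 .
\end{equation}
\end{lemma}

\begin{proof}
One step of the scheme is the map $\mathsf S(X)=e^{-\theta}X+(1-e^{-\theta})B(X)$. It keeps the particles in $M$ by convexity. It keeps them distinct, because $b_i\in L_i$ implies $(b_i-b_j)\cdot(x_i-x_j)\ge0$. Since $B$ is monotone, $\mathsf S$ is injective with a Lipschitz inverse, and preimages of null sets are null. So almost every orbit consists of admissible configurations. At such a configuration
\[
\det D\mathsf S=e^{-\theta dN}\det\big(I+(e^\theta-1)H\big)\ge\exp\big(N\theta(\mc T-d)\big).
\]
The iterate $\mathsf S^{N_T}$ is injective and differentiable almost everywhere, with values in $M^N$. The area formula \cite[3.1.8 and 3.2.3]{Fe} therefore gives
\[
\int_{M^N}\exp\Big(\frac N\eps\Big[\tau\sum_{n<N_T}\mc T(\mathsf S^nX)-dT\Big]\Big)\ed X\le|M|^N,
\]
and we conclude by Markov's inequality.
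\end{proof}

\subsection{Size of the Laguerre cells}
Fix an admissible $X$, and let $w_i$, $\psi$, $\sigma$, $L_i$, $b_i$ and $Y$ be as in Proposition \ref{prop:dual}. The cells are convex. Let $F_{ij}=L_i\cap L_j\cap\inte M$; integrals over these facets are taken with respect to $\mc H^{d-1}$. Set $\kappa=(U^*)''(\psi)$ where $\sigma>0$, and $\kappa=0$ elsewhere. For $m=1$ we have $\sigma=\kappa=e^\psi$. For $m>1$, $\sigma$ is a constant multiple of $\psi_+^{1/(m-1)}$ and all $w_i$ are positive. In both cases $\kappa$ is integrable and $\sigma$ is a continuous $W^{1,1}$ function, with $\nabla\sigma=\kappa\,(x_i-y)/\eps$ on $L_i$. Define a measure $\nu$ by
\[
\nu[O]=\sum_i\int_{L_i\cap O}\kappa\,\frac{|y-x_i|^2}{\eps}+\sum_{i<j}|x_i-x_j|\int_{F_{ij}\cap O}\sigma .
\]
For every Lipschitz function $\zeta\ge0$,
\begin{equation}\label{eq:nu}
\int\zeta\ed\nu\le d\int_M\zeta\sigma+\sum_i\int_{L_i}\sigma\,|\nabla\zeta|\,|y-x_i| .
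\end{equation}
To see this, apply the divergence theorem to $\zeta\sigma\,(y-x_i)$ on $L_i$ and sum over $i$. The outer normal to $L_i$ on $F_{ij}$ is $(x_j-x_i)/|x_j-x_i|$, which produces the second part of $\nu$. The flux through $\partial M$ is nonnegative, because $M$ is convex and contains $x_i$.

\begin{lemma}\label{lem:hessian}
There is a linear map $\xi\in\X_N\mapsto\gamma\in\R^N$ such that the function $f_\xi$ equal to $\xi_i\cdot y+\gamma_i$ on $L_i$ satisfies, for every Borel set $O\subset\inte M$,
\[
|D(\sigma f_\xi)|[O]\le\frac1N\sum_i|\xi_i|+\big(\nu[O]\,\langle H\xi,\xi\rangle\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For arbitrary $(\xi,\gamma)$ let $f_i(y)=\xi_i\cdot y+\gamma_i$, let $f=f_i$ on $L_i$, and consider the quadratic form
\[
Q(\xi,\gamma)=\frac1\eps\int_M\kappa f^2+\sum_{i<j}\int_{F_{ij}}\sigma\,\frac{(f_i-f_j)^2}{|x_i-x_j|}.
\]
It is positive definite in $\gamma$, so its minimizer $\gamma$ depends linearly on $\xi$. The measure $D(\sigma f)$ has density $\sigma\xi_i+\kappa f\,(x_i-y)/\eps$ on $L_i$ and a jump of size $\sigma|f_i-f_j|$ across $F_{ij}$. By the Cauchy-Schwarz inequality, it suffices to prove that
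\begin{equation}\label{eq:HQ}
\langle H\xi,\xi\rangle\ge\min_\gamma Q(\xi,\gamma).
\end{equation}

Write $\phi=\eps\psi+|y|^2/2=\max_il_i$, where $l_i$ is affine with gradient $x_i$. Let $\phi_t=\max_i(l_i+tf_i)$ for small $t>0$. Formula \eqref{eq:dual}, applied at $X$ and at $X+t\xi$, gives
\[
\Psi(X+t\xi)-\Psi(X)-t\langle B(X),\xi\rangle=\frac{t^2}2\min_\gamma Q_t(\xi,\gamma),
\]
where
\[
\frac{t^2}{2}Q_t=\int_M\Big[\eps U^*\Big(\psi+\frac{\phi_t-\phi}{\eps}\Big)-\eps U^*(\psi)-\sigma(\phi_t-\phi)\Big]+\int_M\sigma\,(\phi_t-\phi-tf).
\]
Here we used $\int_M\sigma f=\langle B(X),\xi\rangle+\frac1N\sum_i\gamma_i$. The function $Q_t$ is convex and vanishes at the origin, and both integrands are nonnegative.

We claim that $\liminf Q_t(\xi^t,\gamma^t)\ge Q(\xi,\gamma)$ whenever $t\to0$ and $(\xi^t,\gamma^t)\to(\xi,\gamma)$. At an interior point of a cell, $\phi_t-\phi=tf$ for small $t$. By Fatou's lemma, the first integral thus contributes at least the first term of $Q$. For the second, consider a point of $L_i$ at distance $r$ from the hyperplane $\{l_i=l_j\}$. There
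\[
\phi_t-\phi-tf\ge\big(t(f_j-f_i)-r|x_i-x_j|\big)_+ .
\]
Take disjoint thin cylinders over compact subsets of the relative interiors of the $(d-1)$-dimensional facets. Integrating in $r$ on both sides of $F_{ij}$ gives $t^2\sigma(f_i-f_j)^2/(2|x_i-x_j|)+o(t^2)$ per unit area. Exhausting the facets proves the claim.

Now let $\gamma^t$ minimize $Q_t(\xi,\cdot)$, so that $Q_t(\xi,\gamma^t)\to\langle H\xi,\xi\rangle$. If $|\gamma^t|\to\infty$ along a sequence, convexity gives $Q_t(\xi/|\gamma^t|,\gamma^t/|\gamma^t|)\to0$. The claim then yields a unit vector $\gamma$ with $Q(0,\gamma)=0$, which is impossible. So $\gamma^t$ has a limit point, and the claim gives \eqref{eq:HQ}.
\end{proof}

The next proposition is the key estimate. Its proof adapts the classical counting of eigenvalues by Poincar\'e inequalities on small cubes.

\begin{proposition}\label{prop:cells}
Let $X$ be admissible with $\mc F_\eps(X)\le E_0$, and let $N\eps^{d/2}\ge1$. Then
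\[
\frac{\|Y-B(X)\|^2}{\eps}\le C\,(1+\mc T(X))\Big((N\eps^{d/2})^{-\frac2{3d+2}}+\frac{\tau}{\eps^{1+\beta}}\Big),
\]
where $C$ depends only on $E_0$, $M$ and $m$.
\end{proposition}

\begin{proof}
Let $\ell_i^2=N\int_{L_i}|y-b_i|^2\sigma$, so that $\|Y-B(X)\|^2=\frac1N\sum_i\ell_i^2$. The probability density $N\sigma\mathbf 1_{L_i}$ is log-concave. By Borell's lemma \cite{Bo}, the $L^2$ norm of an affine function under such a density is at most a universal constant times its $L^1$ norm. If $e_i$ is a unit vector in a direction of maximal variance, we obtain
\begin{equation}\label{eq:borell}
N\int_{L_i}|e_i\cdot y+\gamma|\,\sigma\ge c\,\ell_i\qquad\text{for all }\gamma\in\R .
\end{equation}
The energy bound gives $\int_M\sigma^m\le C$ and $\|X-Y\|^2\le C\eps$. Let $m'=m/(m-1)$, so that $\beta=d/(d+2m')$.

\textbf{Step 1: Sorting the cells by pressure.} For $m>1$ set $I_1=\{i:w_i<2\}$ and $I_w=\{i:w\le w_i<2w\}$ for $w=2,4,8,\dots$. For $m=1$ there is a single class $I_1=\{1,\dots,N\}$, and all powers of $w=1$ below are read as $1$. We claim that for each nonempty class there is a union $O$ of $K$ cubes of a grid of side $R$, containing $L_i\cap\{\sigma>0\}$ for all $i\in I_w$, such that
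\begin{equation}\label{eq:class}
\begin{gathered}
\ell_i^2\le C\min\{\eps w,R^2\}\quad(i\in I_w),\qquad w\le C\eps^{-\beta},\\
KR^d\le Cw^{-m'},\qquad\nu[O]\le C/w,\qquad\#I_w\le CN/w .
\end{gathered}
\end{equation}

For $m>1$ the set $L_i\cap\{\sigma>0\}$ lies in the ball of radius $2\sqrt{\eps w}$ about $x_i$, so $\ell_i^2\le4\eps w$. For $m=1$ the field $\sigma\,(y-b_i)$ has nonnegative flux through $\partial L_i$, and the divergence theorem gives $\ell_i^2\le d\eps$. For $w=1$ the claim follows by taking for $O$ one cube containing $M$, and $\zeta=1$ in \eqref{eq:nu}.

Let $w\ge2$ and $R=\sqrt{\eps w}$. The set $\Omega=\{y\in M:\psi\ge w/2\}$ has volume at most $Cw^{-m'}$, since $\int_M\sigma^m\le C$. For $i\in I_w$ it contains the points of $M$ within distance $R$ of $x_i$. By convexity these form a set of volume at least $c\min\{R,1\}^d$. If $R>1$ this forces $w\le C$ and hence $R\le C$, so in all cases that volume is at least $cR^d$. In particular $(\eps w)^{d/2}\le Cw^{-m'}$, that is, $w\le C\eps^{-\beta}$.

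Let $O$ be the union of the grid cubes within distance $2R$ of some $x_i$ with $i\in I_w$. The concentric cubes of side $7R$ have bounded overlap, and each contains a part of $\Omega$ of volume $cR^d$. Thus $KR^d\le Cw^{-m'}$. By H\"older's inequality the $R$-neighbourhood $O'$ of $O$ satisfies $\sigma[O']\le C|O'|^{1/m'}\le C/w$, which bounds $\#I_w$. Finally, \eqref{eq:nu} with $\zeta=(1-\operatorname{dist}(\cdot,O)/R)_+$ gives
\[
\nu[O]\le d\,\sigma[O']+R^{-1}\sigma[O']^{1/2}\|X-Y\|\le C/w .
\]

\textbf{Step 2: Long cells force large eigenvalues.} We show that, for a suitable constant $C_1$ and every integer $k\ge1$, fewer than $3k$ indices $i\in I_w$ satisfy
\begin{equation}\label{eq:long}
\ell_i>\ell\coloneqq C_1\,r\Big(1+\Big(\frac{\lambda_kN}{kw}\Big)^{1/2}\Big),\qquad r\coloneqq\Big(\frac{w^{-m'}}{k}\Big)^{1/d}.
\end{equation}
If $k<K$, then $r\ge cR$ and no index does. If $k\ge K$, divide each cube of $O$ into $\lfloor(k/K)^{1/d}\rfloor^d$ equal cubes. This splits $O\cap\inte M$, up to a null set, into at most $k$ open convex pieces of diameter at most $Cr$.

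Suppose that $3k$ indices satisfy \eqref{eq:long}. Consider the vectors $\xi$ with $\xi_i=s_ie_i$ for these indices and $\xi_i=0$ for the others, where $s\in\R^{3k}$. Require that $\sigma f_\xi$ have zero mean on each piece, and that $\xi$ be orthogonal to the first $k-1$ eigenvectors of $H$. These linear conditions define a subspace of $\R^{3k}$ of dimension at least $k$. Let $s$ be an extreme point of its intersection with $[-1,1]^{3k}$. At least $k$ coordinates of $s$ equal $\pm1$, since otherwise $s$ could be moved in both directions along a line of the subspace. Hence
\[
\bar s\coloneqq\frac1N\sum_i|s_i|\ge\frac kN,\qquad\langle H\xi,\xi\rangle\le\lambda_k\|\xi\|^2\le\lambda_k\bar s .
\]
On a convex set, the $L^1$ norm of a function of zero mean is at most half the diameter times its total variation \cite{AD}. Combining this with \eqref{eq:borell}, Lemma \ref{lem:hessian} and \eqref{eq:class}, we find
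\[
c\,\ell\,\bar s\le\int_{O\cap M}\sigma|f_\xi|\le Cr\,|D(\sigma f_\xi)|[O\cap\inte M]\le Cr\Big(\bar s+\Big(\frac{\lambda_k\bar s}{w}\Big)^{1/2}\Big).
\]
After division by $\bar s\ge k/N$, this contradicts the definition of $\ell$ if $C_1$ is large.

\textbf{Step 3: Summation.} Let $\alpha\in(0,1]$ and $k=\lceil N(\alpha/w+\theta\mc T)\rceil$. By \eqref{eq:trace}, $\log(1+\theta\lambda_k)\le\theta\mc TN/k\le1$. Hence $\lambda_k\le2\mc TN/k$ and $\lambda_kN/(kw)\le2\mc Tw/\alpha^2$. We bound $\ell_i^2$ by $C\eps w$ for the cells satisfying \eqref{eq:long}, and by $\ell^2$ for the others. This gives
\begin{align*}
\frac1{N\eps}\sum_{i\in I_w}\ell_i^2&\le C\,\frac{kw}{N}+C\,\frac{\ell^2}{w\eps}\\
&\le C\Big(\alpha+w\theta\mc T+\frac wN\Big)+C(1+\mc T)\,\alpha^{-2-\frac2d}\big(N\eps^{d/2}w^{m'-1}\big)^{-\frac2d}.
\end{align*}
For $\alpha=(N\eps^{d/2}w^{m'-1})^{-2/(3d+2)}$ the last term equals $C(1+\mc T)\alpha$. Since $m'>1$, these values of $\alpha$ are summable over dyadic $w$. The values of $w$ add up to at most $C\eps^{-\beta}$. As $\beta\le d/2$, we have $\eps^{-\beta}/N\le(N\eps^{d/2})^{-1}$, and the proposition follows.
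\end{proof}

\subsection{Passage to the limit}
To identify the nonlinear pressure we use a compactness argument which goes back to Allard \cite{Al} and to De Philippis and Rindler \cite{DR}. We include the proof.

\begin{lemma}\label{lem:allard}
Let $f_N\ge0$ be bounded in $L^1(M)$. Suppose that $\nabla f_N=\mu_N+\dv R_N$ in $\inte M$, where the vector measures $\mu_N$ are bounded and the matrix measures $R_N$ tend to zero in total variation. Then $(f_N)$ is precompact in $L^1_{\mathrm{loc}}(\inte M)$.
\end{lemma}

\begin{proof}
Multiplying by a cutoff function and mollifying at a small enough scale, we may assume that $f_N$, $\mu_N$, $R_N$ are smooth on $\R^d$ and supported in a fixed compact set. Then $f_N=f_N^1+f_N^2$, with
\[
f_N^1=(1-\Delta)^{-1}(f_N-\dv\mu_N),\qquad f_N^2=-(1-\Delta)^{-1}\dv\dv R_N .
\]
The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable, so $(f_N^1)$ is precompact in $L^1(\R^d)$. The operator defining $f_N^2$ is of weak type $(1,1)$ by Calder\'on-Zygmund theory \cite{St}, so $f_N^2\to0$ in measure. Since $f_N\ge0$, the negative part of $f_N^2$ is at most $|f_N^1|$, and it tends to zero in $L^1$ by Vitali's theorem. As $\int f_N^2=0$, we conclude that $f_N^2\to0$ in $L^1$.
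\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Let $\mc B$ be the set of Lemma \ref{lem:volume}, and write $\bar\sigma_N(t)=\sigma_n$ for $t\in[t_n,t_{n+1})$.

\textbf{Step 1: A priori bounds.} On each step $\|\dot X_N\|^2=-\ddt\|V\|^2/(2\eps)$. The energy $\|V\|^2/(2\eps)+\int_MU(\bar\sigma_N)$ does not increase at the times $t_n$, by the minimality of $Y_n$. Since $U$ is bounded below, the quantities $\mc F_\eps(X_N(t_n))$, $\int_MU(\bar\sigma_N)$, $\|V\|^2/\eps$ and $\int_0^T\|\dot X_N\|^2$ are uniformly bounded. By orthogonality, $\|V\|^2=\eps^2\|\dot X_N\|^2+\|Y_n-\Pi_NY_n\|^2$. Proposition \ref{prop:cells} and \eqref{eq:tracebound} therefore give
\begin{equation}\label{eq:defect}
\int_0^T\frac{\|V\|^2}{\eps}\ed t\le C\Big(\eps+(N\eps^{d/2})^{-\frac2{3d+2}}+\frac{\tau}{\eps^{1+\beta}}\Big)\longrightarrow0 .
\end{equation}

\textbf{Step 2: Compactness.} The curves $\rho_N$ are uniformly H\"older continuous for $W_2$, so a subsequence converges uniformly to a curve $\rho$ with $\rho(0)=\rho_0$. As $W_2(\bar\sigma_N,\rho_N)\le\|V\|\to0$, the curves $\bar\sigma_N$ have the same limit. By lower semicontinuity, $\rho(t)$ is a density on $M$ with uniformly bounded energy. The momenta $j_N=\frac1N\sum_i\dot x_i\delta_{x_i}$ satisfy $\partial_t\rho_N+\dv j_N=0$ in $(0,T)\times\R^d$. Along a further subsequence they converge weakly to a measure $j$ with $\partial_t\rho+\dv j=0$. The lower semicontinuity of the kinetic energy \cite[Proposition 5.18]{San} gives $j\ll\rho$ and $\iint|j|^2/\rho<\infty$. By \eqref{eq:defect} we may also assume that $\|V(t)\|^2/\eps\to0$ for a.e.\ $t$.

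\textbf{Step 3: Convergence of the pressure.} On each step $\dot X_N$ is proportional to $e^{-t/\eps}$, so $\|X_N(t)-X_N(t_n)\|\le3\tau\|\dot X_N(t)\|$. For $v\in C_c^1(\inte M;\R^d)$, Lemma \ref{lem:force} gives
\begin{equation}\label{eq:flux}
\Big|\int v\cdot\ed j_N-\int_MP(\bar\sigma_N)\dv v\Big|\le3\theta\|\dot X_N\|\,\|v\|_\infty+\frac{\|V\|^2}{\eps}\,\|Dv\|_\infty .
\end{equation}
More precisely, writing $v(X_N)-v(Y_n)=\int_0^1Dv(Y_n+sV)V\ed s$ in \eqref{eq:force} shows that $\nabla P(\bar\sigma_N)=\mu_N+\dv R_N$, where $\mu_N$ has total variation at most $C\|\dot X_N\|$ and $R_N$ at most $\|V\|^2/\eps$.

Fix $t$ such that $\|V(t)\|^2/\eps\to0$. Along any subsequence on which $\|\dot X_N(t)\|$ is bounded, $P(\bar\sigma_N(t))$ is precompact in $L^1_{\mathrm{loc}}$ by Lemma \ref{lem:allard}. Its only possible limit is $P(\rho(t))$, because $P$ is increasing and $\bar\sigma_N(t)$ is equi-integrable with weak limit $\rho(t)$. Hence, for every $b>0$ and every compact $M'\subset\inte M$, dominated convergence gives
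\[
\int_0^T\mathbf 1_{\{\|\dot X_N(t)\|\le b\}}\,\|P(\bar\sigma_N(t))-P(\rho(t))\|_{L^1(M')}\ed t\longrightarrow0 .
\]
The remaining times have measure at most $C/b^2$, and the $L^1$ norms are uniformly bounded. So $P(\bar\sigma_N)\to P(\rho)$ in $L^1((0,T)\times M')$.

\textbf{Step 4: Conclusion.} Integrate \eqref{eq:flux} against a test function of time and use \eqref{eq:defect} and $\theta\to0$. We obtain $j=-\nabla P(\rho)$ in $(0,T)\times\inte M$. Since $j\ll\rho$ gives no mass to $\partial M$, the curve $\rho$ satisfies \eqref{eq:weak}. By uniqueness, the whole sequence converges.
\end{proof}

\begin{remark}\label{rem:frozen}
The set $\mc B$ cannot be dispensed with when $d\ge2$. Let $m=2$ and $M=[0,1]^d$. Place the particles at the centers of a grid of equal boxes filling $\{x^1<1/2\}$, with side $(b+o(1))\sqrt\eps$ in the first direction and $o(\sqrt\eps)$ in the others. Then $N\eps^{d/2}\to\infty$. For equal weights $w_i=w\le b^2/9$, the density $\sigma=\psi_+/2$ is supported in the union of the boxes, and on each box it is symmetric about the center. For $w=b^2/9$ its mass is at least $cb^2$. So if $b$ is large, the optimal weights are equal and smaller than $b^2/9$. The energy is then bounded and $B(X)=X$. The particles never move, although the limit density $\rho_0=2\cdot\mathbf 1_{\{x^1<1/2\}}$ is not stationary.

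If instead all sides are $(b+o(1))\sqrt\eps$, then $\sigma$ is supported in disjoint balls, and the configuration stays frozen when each particle is displaced by at most $b\sqrt\eps/100$. These configurations fill a volume $(c\sqrt\eps)^{dN}$, much larger than $|\mc B|$. Hence the condition $N\eps^{d/2}\to\infty$ in \eqref{eq:scaling} cannot be weakened to $\liminf N\eps^{d/2}>0$.
\end{remark}

\end{document}
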